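\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,makecell}
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
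{\Large\bf Traces On Lattice Path Algebras:\\
Central Random Paths And Martin Boundaries In Cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the extremal traces on the AF algebras of lattice paths in a cone, which generalize the infinite Temperley-Lieb and Motzkin algebras to all step sets and dimensions. For every closed convex cone and every irreducible step set, the faithful extremal traces are classified by the velocity of the corresponding random path. For polyhedral cones we obtain all extremal traces under an explicit combinatorial condition. Both results rest on a ratio limit theorem for confined random walks that holds up to the boundary of the domain, including its edges and corners. The same theorem extends the Ney-Spitzer description of the Martin boundary to walks killed outside an arbitrary convex or Lipschitz cone, with any drift.
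\end{abstract}

\section{Introduction}

Traces on a direct limit of finite-dimensional $C^*$-algebras can be read as random paths. They correspond to the \emph{central measures} on the branching graph, under which all ways of reaching a given vertex are equally likely \cite{VK81}. The oldest classification of such measures is de Finetti's theorem. In \cite{Wa20}, Wahl describes the traces on the infinite Temperley-Lieb and Motzkin algebras as central random lattice paths confined to a half-line. Following Wassermann \cite{Was81}, he approaches their classification through the representation theory of $SU(2)$.

In this article, we ask the same question for a finite step set $S\subset\Z^d$ and paths that start at the origin and stay in a closed convex cone $\cC\subset\R^d$. The answer is known when there is no constraint \cite{VM18}, and for paths in Weyl chambers that come from tensor powers of a representation \cite{Was81} \cite{Bi91} \cite{LT20}. On the half-line one can use fluctuation theory \cite{AD01}. In general there is neither a representation ring nor a usable formula for the number of paths, even for small steps in the quarter plane \cite{BM10}.

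There is, however, a natural candidate. For $v\in\conv S$, let $\mu_v$ be the probability measure of maximal entropy on $S$ with mean $v$. Let $\bP_v$ be the law of the random walk $(X_n)$ with step law $\mu_v$, and let $\tau$ be its exit time from $\cC$. Whenever the limit exists, put
\[ \nu_v=\lim_{n\to\infty}\bP_v(\,\cdot\mid\tau>n). \]
We write $\U_{n,y}$ for the uniform measure on the $n$-step paths that end at $y$, and
\[ \Delta=\cC\cap\conv S,\qquad \Delta^\circ=\cC\cap\inte(\conv S). \]

\paragraph*{Convex cones.} Our first result requires no regularity of the cone and no symmetry of the steps.

\begin{letterthm}\label{thmA}
Let $\cC$ be a closed convex cone and let $S$ span $\R^d$. Assume that some path returns to the origin after using every step. Then for every $v\in\Delta^\circ$, the measure $\nu_v$ exists, $X_n/n\to v$ holds $\nu_v$-almost surely, and
\[ \U_{n,y}\longrightarrow\nu_v\qquad\text{whenever } n\to\infty,\ y/n\to v. \]
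The map $v\mapsto\nu_v$ is a homeomorphism from $\Delta^\circ$ onto the set of ergodic central measures of full support, that is, onto the set of faithful extremal traces.
\end{letterthm}

The assumption holds if $\cC$ has interior points and any two of its lattice points communicate inside $\cC$. The difficulty lies in the velocities $v\in\partial\cC$. For these the walk is conditioned on an event of probability zero, and the endpoint $y$ may approach several faces of $\cC$ at unrelated rates. As an application, the uniform random path with free endpoint has a local limit, whatever the drift of $S$ (Corollary \ref{cor.free}).

\paragraph*{The whole boundary.} For $v\in\Delta$, let $S_v$ be the set of steps in the smallest face of $\conv S$ that contains $v$. We call $v$ \emph{accessible} if there are two words $\pi,\pi'$, each using exactly the steps in $S_v$, such that all prefixes of $\pi$ have their sum in $\cC$ and all suffixes of $\pi'$ have their sum in $-\cC+\R v$.

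\begin{letterthm}\label{thmB}
Let $\cC$ be a polyhedral cone and let $S$ be any finite step set. If $v\in\Delta$ is accessible, then $\nu_v$ exists, it is the only ergodic central measure with velocity $v$, and $\U_{n,y}\to\nu_v$ whenever $y/n\to v$. If every $v\in\Delta$ is accessible, then $v\mapsto\nu_v$ is a homeomorphism from $\Delta$ onto the space of all extremal traces.
\end{letterthm}

This covers every step set in every half-space, and all nonsingular small-step models in the quarter plane (Example \ref{ex.list}). For Motzkin paths it corrects the parameter set given in \cite{Wa20}, see Remark \ref{rem.Motzkin}.

\paragraph*{Martin boundaries.} Let now $\mu$ be the step law of an irreducible random walk on $\Z^d$, possibly with infinite support. We impose the condition of Ney and Spitzer: the function $\Lambda(\theta)=\log\sum_s\mu(s)e^{\langle\theta,s\rangle}$ is finite in a neighbourhood of $\{\Lambda\le0\}$. They proved that for nonzero drift, the Martin boundary is the sphere of directions \cite{NS66}.

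For walks with drift killed outside a cone, the analogous statement was proved for half-spaces by Ignatiouk-Robert \cite{Ig08}, for the quadrant by Ignatiouk-Robert and Loree \cite{IL10}, and for convex cones with $C^1$ boundary in \cite{Ig20}; see also \cite{Du14}. For orthants, \cite{Ig09} reduces it to uniqueness problems for walks without drift. Such walks are studied in \cite{DW15} \cite{MS19} \cite{DRTW22}, in part under weaker moment assumptions than ours. To our knowledge, the problem with drift was open both for general convex cones with edges and for general nonconvex cones. We solve it for all \emph{regular} cones (Definition \ref{def.regular}), a class that contains all convex and all Lipschitz cones.

Let $\Omega$ be an open cone and let $E\subsetneq\Z^d$ satisfy $\Omega\cap\Z^d\subset E\subset\overline\Omega$. Kill the walk outside $E$ and denote its Green function by $G$. We need the following communication condition.
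\begin{itemize}
\item[(E)] The killed walk is irreducible. For every $R$ there is an $N$ such that it reaches each $y\in E$, in at most $N$ steps and with probability at least $1/N$, from some $y'$ with $|y-y'|\le N$ and $\dist(y',\Omega^c)\ge R$.
\end{itemize}
If $\Omega$ is convex and $E=\overline\Omega\cap\Z^d$, the second part of (E) follows from the first, by translating a path from a deep point to the origin.

\begin{letterthm}\label{thmC}
Assume that $\Omega$ is regular at every nonzero point of $\overline\Omega$ and that {\rm(E)} holds. Fix $x_0\in E$.
\begin{itemize}
\item[(a)] Let the drift be nonzero. As $|y|\to\infty$, the Martin kernel $G(\cdot,y)/G(x_0,y)$ converges if and only if $y/|y|$ converges. All limits are minimal harmonic functions. Thus the Martin boundary and the minimal Martin boundary both equal $\overline\Omega\cap\mathbb S^{d-1}$.
\item[(b)] Let the drift be zero and let $\Omega$ be regular at $0$ as well. Then the Martin boundary is one point, and there is exactly one positive harmonic function up to scalars.
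\end{itemize}
\end{letterthm}

The following table summarizes the results.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Cone & Objects & Parametrized by & Result\\ \hline\hline
convex & faithful extremal traces & $\cC\cap\inte(\conv S)$ & Theorem \ref{thmA}\\ \hline
\makecell{polyhedral,\\ all velocities accessible} & all extremal traces & $\cC\cap\conv S$ & Theorem \ref{thmB}\\ \hline
regular & \makecell{Martin boundary\\ (nonzero drift)} & $\overline\Omega\cap\mathbb S^{d-1}$ & Theorem \ref{thmC}\\ \hline
\end{tabular}
\end{center}

We do not classify the nonfaithful traces outside the setting of Theorem \ref{thmB}. Example \ref{ex.Jones} shows that an inaccessible velocity can carry a whole discrete series of them.

\section{General Methodology}

All three theorems are derived from one ratio limit theorem, Theorem \ref{thm.ratio}. It applies to walks whose running average $X_n/n$ is confined to a domain $\Omega$, which need not be a cone.

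\subparagraph*{Step 1:} As in \cite{NS66}, we tilt the walk so that its drift $w$ points at the endpoint. Around time $t$ and at scale $\sqrt t$, the walk then sees $\Omega$ magnified at $w$ by the factor $\sqrt t$. These magnifications do not converge uniformly in $w$, so we make no use of a limiting Brownian motion.

\subparagraph*{Step 2:} Two estimates do hold uniformly. The walk moves freely inside a window of deep points near $tw$. Outside a large window, it loses all but an arbitrarily small fraction of a suitable weight when time is doubled.

\subparagraph*{Step 3:} Near the endpoint we only prove a polynomial lower bound. Since the fraction in Step 2 is arbitrarily small, this loss is forgotten after half of the dyadic time scales. On the other half we apply Harris' coupling argument in the form of \cite{HM11}. Lyapunov methods for killed processes are developed in \cite{BCGM22} \cite{CV23}, and a related competition between scales appears in \cite{DS20}.

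\subparagraph*{Step 4:} The ergodic method and a law of large numbers turn the ratio limits into the classification. Summing over time gives the Martin boundary.

\subparagraph*{Step 5:} Velocities on the boundary of $\conv S$ are reduced to a face by rearranging paths. We move patterns in the manner of Kesten \cite{Ke63} to obtain a monotonicity property like the one used in \cite{Ig20}, and then count shuffles.

\section{Preliminaries}

The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Lattice paths and their branching graphs}

For a word $\gamma$ in $S$, we write $|\gamma|$ for its length, $\bar\gamma$ for its sum, and $\mu_v(\gamma)$ for the product of the probabilities of its letters. A \emph{path} is a word all of whose prefixes have their sum in $\cC$. Since $\cC+\cC\subset\cC$, every shuffle of two paths is a path.

The branching graph has the vertices $(|\gamma|,\bar\gamma)$, and $\dim(n,y)$ is the number of paths ending at $(n,y)$. For a measure $\nu$ on infinite paths, $\nu[\gamma]$ is the measure of the paths that begin with $\gamma$. Convergence of measures means convergence of these numbers. A probability measure is \emph{central} if $\nu[\gamma]$ depends only on $(|\gamma|,\bar\gamma)$. Every limit of the measures $\U_{n,y}$ with $n\to\infty$ is central.

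We use the following standard facts, see \cite{VK81} and \cite[Section 3]{Wa20}. The central measures form a Choquet simplex whose extreme points are the ergodic ones. It is isomorphic to the simplex of tracial states on the AF algebra of the graph, and faithful traces correspond to measures of full support. The \emph{ergodic method} states that if $\nu$ is ergodic, then $\U_{n,X_n}\to\nu$ for $\nu$-almost every path.

\begin{lemma}\label{lem.soft}
Let $\Delta'\subset\Delta$. Suppose that for each $v\in\Delta'$ we have $\U_{n,y}\to\nu_v$ whenever $y/n\to v$, and that $X_n/n\to v$ holds $\nu_v$-almost surely. Then these measures are ergodic, distinct and continuous in $v$. They include every ergodic central measure for which $X_n/n$ almost surely has a limit point in $\Delta'$.
\end{lemma}

\begin{proof}
The last claim is the ergodic method along a subsequence. Almost every ergodic component of $\nu_v$ has velocity $v$ and so equals $\nu_v$. If $v_j\to v$, choose $n_j\ge j$ and $y_j$ such that $|y_j/n_j-v_j|<1/j$ and $\U_{n_j,y_j}$ is within $1/j$ of $\nu_{v_j}$ on paths of length at most $j$. Then $\lim\nu_{v_j}=\lim\U_{n_j,y_j}=\nu_v$.
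\end{proof}

\subsection{Tilted walks}

Let $\mu$ be a measure on $\Z^d$ whose support lies in no affine hyperplane, and define $\Lambda$ as above. The map $\nabla\Lambda$ is a diffeomorphism from the interior of $\{\Lambda<\infty\}$ onto an open set $\cV$. We denote its inverse by $v\mapsto\theta_v$ and put
\[ \mu_v(s)=\mu(s)e^{\langle\theta_v,s\rangle-\Lambda(\theta_v)}. \]
For the counting measure on $S$, we have $\cV=\inte(\conv S)$, and $\mu_v$ is the measure of the introduction.

Let $\bL$ be the lattice generated by the differences of steps. At time $n$ the walk lies in the coset $\bL_n=ns_0+\bL$, where $s_0$ is any step. Positions at time $n$ are always taken in $\bL_n$. The local limit theorem and Bernstein's maximal inequality give, uniformly for $v$ in a compact subset of $\cV$,
\begin{align}
&\bP_v(X_n=y)\le Cn^{-d/2},\qquad \bP_v(X_n=y)\ge c_An^{-d/2}\ \text{ if } |y-nv|\le A\sqrt n,\ n\ge n_A, \label{eq.llt}\\
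&\bP_v\Big(\max_{j\le n}|X_j-jv|\ge r\Big)\le Ce^{-c\min(r,\,r^2/n)}. \label{eq.max}
\end{align}
In particular, $\E_v\exp(2|X_n-nv|/\sqrt n)\le C$ for large $n$. The next lemma is standard and has the same uniformity.

\begin{lemma}\label{lem.tube}
For every $N$ there is a $c>0$ such that the following holds for large $m$. Let $f:[0,m]\to\R^d$ be Lipschitz with $f(0)=0$, $f(m)\in\bL_m$ and $|f'-v|\le N/\sqrt m$. Then
\[ \bP_v\big(X_m=f(m),\ |X_j-f(j)|\le\sqrt m/N\text{ for all }j\le m\big)\ge cm^{-d/2}. \]
\end{lemma}

\begin{proof}
Cut $[0,m]$ into $M\ge N^2$ intervals of length $l$ or $l+1$, and require the walk to be within $\sqrt l$ of $f$ at the cuts. By \eqref{eq.llt}, each transition between two such positions has probability at least $cl^{-d/2}$, with $c$ independent of $M$.

A transition that leaves the tube deviates from its mean by at least $(\sqrt M/N-3)\sqrt l$, either in its first half or in its second half read backwards. Apply \eqref{eq.max} to that half and the upper bound in \eqref{eq.llt} to the other. For a large fixed $M$, this removes at most half of the transition probability. Now sum over the positions at the cuts.
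\end{proof}

\subsection{Regular domains}

We use a local form of the non-tangential accessibility of Jerison and Kenig \cite{JK82}.

\begin{definition}\label{def.regular}
An open set $\Omega\subset\R^d$ is \emph{regular at} $v\in\overline\Omega$ if there are an open neighbourhood $O$ of $v$ and a constant $L$ with the following properties.
\begin{itemize}
\item[(R1)] Let $\xi\in O$ and $\rho<1/L$. If $\xi\in\overline\Omega$, then $B(\xi,\rho)\cap\Omega$ contains a ball of radius $\rho/L$. If $\xi\notin\Omega$, then $B(\xi,\rho)\setminus\Omega$ contains such a ball.
\item[(R2)] For every $A$ there is an $N$ such that the following holds for $\rho<1/N$. Two points of $O$ at distance at most $A\rho$ from each other and at least $\rho/A$ from $\Omega^c$ are joined by a curve of length at most $N\rho$ that stays at distance at least $\rho/N$ from $\Omega^c$.
\end{itemize}
\end{definition}

Every open set is regular at its interior points, and at each boundary point near which it is the epigraph of a Lipschitz function. In particular, open convex sets are regular everywhere.

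\section{A ratio limit theorem for confined walks}\label{sec.ratio}

Fix an open set $\Omega$, a constant $b>0$ and sets $E_n\subset\bL_n$. We assume for $n\ge1$ and $x\in\bL_n$ that
\[ B(x,b)\subset n\Omega\ \Longrightarrow\ x\in E_n,\qquad B(x,b)\cap n\Omega=\emptyset\ \Longrightarrow\ x\notin E_n. \]
The walk is killed at the first time $\tau$ with $X_\tau\notin E_\tau$. The \emph{depth} of $(n,x)$ is $D(n,x)=\dist(x,n\Omega^c)$.

Let $q^v_{m,n}(x,y)$ be the probability that the $\mu_v$-walk goes from $x$ at time $m$ to $y$ at time $n$ and lies in $E_j$ at all times $m\le j\le n$. Let $s^v_n(m,x)=\sum_yq^v_{m,n}(x,y)$ be the survival probability. Different tilts are related by
\begin{equation}\label{eq.tilt}
q^v_{m,n}(x,y)=q^w_{m,n}(x,y)\exp\big(\langle\theta_v-\theta_w,y-x\rangle-(n-m)(\Lambda(\theta_v)-\Lambda(\theta_w))\big).
\end{equation}

A sequence $(n_j,y_j)$ with $n_j\to\infty$ and $y_j/n_j\to v$ is \emph{good} if for every $R$ there is an $N$ such that, for all large $j$, some $(n_j',y_j')$ satisfies
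\[ D(n_j',y_j')\ge R,\qquad 0\le n_j-n_j'\le N,\qquad |y_j-y_j'|\le N,\qquad q^v_{n_j',n_j}(y_j',y_j)\ge1/N. \]
We say that functions $f_j$ converge \emph{projectively} to $g$ if $c_jf_j\to g$ pointwise for some $c_j>0$.

\begin{theorem}\label{thm.ratio}
Let $\Omega$ be regular at $v\in\cV\cap\overline\Omega$. There is a nonzero function $g_v(m,x)\ge0$ with $g_v(m,\cdot)=q^v_{m,m+1}g_v(m+1,\cdot)$ such that the following holds.
\begin{itemize}
\item[(i)] The functions $s^v_n$ converge projectively to $g_v$.
\item[(ii)] Along every good sequence, $(m,x)\mapsto q^v_{m,n_j}(x,y_j)$ converges projectively to $g_v$.
\end{itemize}
If $g_v(0,0)>0$, then moreover:
\begin{itemize}
\item[(iii)] There are $p,C$ such that all but finitely many terms $(n,y)$ of any good sequence satisfy
\[ q^v_{0,n}(0,y)\ge n^{-p}\exp(-C|y-nv|^2/n). \]
\item[(iv)] The Doob transform of the killed walk by $g_v$ satisfies $X_n/n\to v$ almost surely.
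\end{itemize}
\end{theorem}

The proof occupies the rest of this section. The tilt $w$ will range over the points of $\overline\Omega$ in a small closed ball around $v$ inside $\cV\cap O$, and we write $q=q^w$. \emph{All constants, and the meaning of ``large'', are independent of $w$.}

\subsection{Estimates at the diffusive scale}

Define the windows
\[ Z(t,r;A)=\{x\in\bL_t\ ;\ |x-tw|<Ar,\ D(t,x)>r/A\}. \]

\begin{lemma}\label{lem.connect}
\begin{itemize}
\item[(a)] There is an $A_0>1$ such that $|Z(t,r;A_0)|\ge r^d$ whenever $r$ is large and $r\le\sqrt t$.
\item[(b)] For every $A$ there is a $c_A>0$ such that, if $m$ is large and $m\le3t$, then
\[ q_{t,t+m}(x,y)\ge c_Am^{-d/2}\qquad\text{for } x\in Z(t,\sqrt m;A),\ y\in Z(t+m,\sqrt m;A). \]
\item[(c)] There are $R,p_0$ such that, if $n$ is large, $w=y/n$, $D(n,y)\ge R$ and $n/4\le t\le n/2$, then $q_{t,n}(x,y)\ge n^{-p_0}$ for all $x\in Z(t,\sqrt t;A_0)$.
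\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $A_0r/t\le A_0/r<1/L$ for large $r$. So by (R1), the set $t\Omega\cap B(tw,A_0r)$ contains a ball of radius $A_0r/L$. For $A_0$ large, the concentric ball of half the radius contains at least $r^d$ points of $\bL_t$, and they all lie in the window.

(b) Put $\rho=\sqrt m/t\le3/\sqrt m$. The points $x/t$ and $y/(t+m)$ are within $A\rho$ of $w$ and at distance at least $\rho/(4A)$ from $\Omega^c$. By (R2), they are joined by a curve $\xi:[0,m]\to\Omega$ with $|\xi'|\le N\rho/m$ and $\dist(\xi,\Omega^c)\ge\rho/N$, where $N$ depends only on $A$. The function $f(j)=(t+j)\xi(j)$ satisfies
\[ |f'-w|\le|\xi-w|+4t|\xi'|\le(3A+7N)/\sqrt m,\qquad D(t+j,f(j))\ge\sqrt m/N. \]
For large $m$, a walk that stays within $\sqrt m/(2N)$ of $f$ is not killed. Apply Lemma \ref{lem.tube}.

(c) Let $R$ be a large integer, $r_i=2^iR$ and $n_i=n+R^2-r_i^2$. Let $J$ be maximal with $r_J\le\sqrt n/2$, so that $n_J\ge3n/4$. We have $y\in Z(n_0,r_0;A_0)$. Force the walk to visit $Z(n_i,r_i;A_0)$ at time $n_i$ for $i=J,\dots,1$. Part (b) applies to each of the $J+1$ stages with $A=4A_0$. By (a), each stage costs a factor that is bounded below. Since $J=O(\log n)$, the claim follows.
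\end{proof}

From now on we look at the dyadic times $t_k=2^k$ and put
\[ Q_k=q_{t_k,t_{k+1}},\qquad Z_k(A)=Z(t_k,\sqrt{t_k};A),\qquad W_k(x)=\exp\big(|x-t_kw|/\sqrt{t_k}\big). \]

\begin{lemma}\label{lem.drift}
For large $k$, we have $Q_kW_{k+1}\le CW_k$. For every $\eps>0$ there is an $A\ge A_0$ such that, for large $k$,
\[ Q_kW_{k+1}\le\eps W_k\qquad\text{outside } Z_k(A). \]
\end{lemma}

\begin{proof}
Write $t=t_k$. If $X_t=x$, then $W_{k+1}(X_{2t})\le W_k(x)^{1/\sqrt2}\exp(|X_{2t}-x-tw|/\sqrt t)$. The Cauchy-Schwarz inequality gives
\[ Q_kW_{k+1}(x)\le C\,W_k(x)^{1/\sqrt2}\,(Q_k1(x))^{1/2}. \]
This proves the first claim. It also proves the second one when $|x-tw|\ge A_1\sqrt t$, for a suitable $A_1=A_1(\eps)$.

It remains to show that $Q_k1(x)$ is small if $|x-tw|<A_1\sqrt t$ and $D(t,x)\le\sqrt t/A$. Choose $\xi\notin\Omega$ with $|x-t\xi|\le\sqrt t/A$. Then $|\xi-w|\le(A_1+1)/\sqrt t$. For $t/A^2\le m\le t$, it follows that
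\[ |(t+m)\xi-x-mw|\le(A_1+2)\sqrt m. \]
By (R1), there is thus a ball of radius $\sqrt m/L$ outside $(t+m)\Omega$ and within $(A_1+3)\sqrt m$ of $x+mw$.

Let $M$ be a power of two, $A\ge M^{J/2}$, and $m_i=M^{i-J}t$ for $0\le i\le J$. Suppose that at time $t+m_{i-1}$, the walk is within $\sqrt{m_i}$ of $x+m_{i-1}w$. By \eqref{eq.llt}, it then lies outside $E_{t+m_i}$ at time $t+m_i$ with conditional probability at least $c=c(A_1)$. For the free walk, the supposition fails with probability at most $C/M$, by Chebyshev's inequality. Hence
\[ Q_k1(x)\le(1-c)^J+CJ/M. \]
Now choose first $J$, then $M$, and then $A\ge A_1$.
\end{proof}

\subsection{Loss of memory}

A \emph{harmonic sequence} is a finite sequence of nonnegative functions $g_k$ on $\bL_{t_k}$ with $g_k=Q_kg_{k+1}$. We put
\[ \|g_k\|=\sup\frac{|g_k|}{W_k},\qquad [g_k]=\min_{Z_k(A_0)}g_k,\qquad \kappa_k(g)=\frac{\|g_k\|}{[g_k]}, \]
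with $\kappa_k(g)=\infty$ if $[g_k]=0$. For $A\ge A_0$ and large $k$, Lemma \ref{lem.connect} gives
\begin{equation}\label{eq.lower}
g_k\ \ge\ c_A\,t_k^{-d/2}\sum_{y\in Z_{k+1}(A)}g_{k+1}(y)\ \ge\ c_A[g_{k+1}]\qquad\text{on } Z_k(A).
\end{equation}
In particular, $[g_k]\ge a[g_{k+1}]$ for a fixed $a\in(0,1)$.

\begin{lemma}\label{lem.forget}
For every $p\ge1$ there are $\kappa,k_0$ such that, for harmonic sequences $g$, the bound $\kappa_K(g)\le2^{pK}$ implies $\kappa_k(g)\le\kappa$ for $k_0\le k\le K/2$.
\end{lemma}

\begin{proof}
Given $\eps$, take $A$ from Lemma \ref{lem.drift}, and split $Q_kg_{k+1}$ into the sums over $Z_{k+1}(A)$ and over its complement. By \eqref{eq.llt} and \eqref{eq.lower}, the first sum is at most $C_A[g_k]$. On the complement we have $g_{k+1}\le\eps\|g_{k+2}\|W_{k+1}$, so the second sum is at most $C\eps\|g_{k+2}\|W_k$. Therefore
\[ \kappa_k(g)\le C_A+C\eps a^{-2}\kappa_{k+2}(g). \]
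As $C$ and $a$ do not depend on $\eps$, we may arrange that $C\eps a^{-2}\le2^{-4p}$. Iterate this inequality until the index $K-1$ or $K$ is reached, which takes at least $K/4-1$ steps. Since $\kappa_{K-1}(g)\le Ca^{-1}\kappa_K(g)$, we obtain $\kappa_k(g)\le2C_A+Ca^{-1}2^{4p}$.
\end{proof}

\begin{lemma}\label{lem.contract}
For every $\kappa$ there are $C,k_1$ and $\vartheta<1$ with the following property. Let $k\ge k_1$, and let $g,g'$ be harmonic sequences with $\kappa_j(g),\kappa_j(g')\le\kappa$ for $k\le j\le K$. If $g_k(x_*)=g_k'(x_*)=1$ at some $x_*\in Z_k(A_0)$, then
\[ \|g_k-g_k'\|\le C\vartheta^{K-k}. \]
\end{lemma}

\begin{proof}
The sum $h=g+g'$ also satisfies $\kappa_j(h)\le\kappa$. On the sets $\{h_j>0\}$, define
\[ P_j(x,y)=\frac{Q_j(x,y)h_{j+1}(y)}{h_j(x)},\qquad V_j=\frac{[h_j]W_j}{h_j}\ge\frac1\kappa,\qquad u_j=\frac{g_j}{h_j}\in[0,1]. \]
The kernels $P_j$ are stochastic, $u_j=P_ju_{j+1}$, and $P_jV_{j+1}\le[h_{j+1}]\,Q_jW_{j+1}/h_j$.

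Take $A$ from Lemma \ref{lem.drift} for $\eps=a/2$. Outside $Z_j(A)$ we get $P_jV_{j+1}\le V_j/2$. On $Z_j(A)$, \eqref{eq.lower} gives $P_jV_{j+1}\le M:=Ce^A/c_A$. Thus
\begin{equation}\label{eq.lyap}
P_jV_{j+1}\le V_j/2+M.
\end{equation}
Next take $A'$ from Lemma \ref{lem.drift} for $\eps=a/(9M\kappa)$. Outside $Z_j(A')$ we have $h_j\le\eps\kappa[h_{j+1}]W_j$, and so $V_j\ge9M$. On $Z_j(A')$ we have $h_j\le Ce^{A'}\kappa[h_{j+1}]$. By Lemma \ref{lem.connect}, it follows that $P_j(x,y)\ge ct_j^{-d/2}$ for $x\in Z_j(A')$ and $y\in Z_{j+1}(A_0)$. Consequently, all laws $P_j(x,\cdot)$ with $V_j(x)\le8M$ have a common part of mass $\delta>0$, where $\delta$ depends only on $\kappa$.

Following \cite{HM11}, put $d_j(x,x)=0$ and, for $x\ne x'$,
\[ d_j(x,x')=2+\sigma,\qquad \sigma=\frac{\delta}{2M}\big(V_j(x)+V_j(x')\big). \]
Couple $P_j(x,\cdot)$ and $P_j(x',\cdot)$ maximally. By \eqref{eq.lyap}, the expectation of $d_{j+1}$ is at most $2-\delta+\sigma/2$ if $\sigma\le4\delta$, and at most $2+3\sigma/4$ otherwise. In both cases it is at most $\vartheta\,d_j(x,x')$ with $\vartheta=\vartheta(\delta)<1$.

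The function $u_K$ is $1$-Lipschitz for $d_K$. Since $u_k(x_*)=1/2$ and $V_k(x_*)\le e^{A_0}$, we conclude that
\[ |u_k(x)-1/2|\le\vartheta^{K-k}d_k(x,x_*)\le C\vartheta^{K-k}V_k(x). \]
Multiply by $2h_k(x)$ and use $[h_k]\le2$. Where $h_k=0$ there is nothing to prove.
\end{proof}

\subsection{Proof of the ratio limit theorem}

\begin{proof}[Proof of Theorem \ref{thm.ratio}]
We consider two families of functions, each of which gives harmonic sequences at the dyadic times.

The first consists of the survival probabilities $s^w_n\le1$. If $t_K\le n<t_{K+1}$, then $s^w_n(t_K,\cdot)\ge Q_K1\ge a$ on $Z_K(A_0)$.

For the second, take a good sequence, and let $(n_j',y_j')$ be the points that it provides for the constant $R$ of Lemma \ref{lem.connect}(c). Put $w_j=y_j'/n_j'$ and $f_j(m,x)=q^{w_j}_{m,n_j}(x,y_j)\le1$. Then $w_j\in\Omega$ and $w_j\to v$. If $n_j'/4\le t_K\le n_j'/2$ and $j$ is large, then
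\begin{equation}\label{eq.poly}
f_j(t_K,\cdot)\ge n_j^{-p_0}/(2N)\qquad\text{on } Z_K(A_0).
\end{equation}

In both families, $\kappa_K\le2^{(p_0+1)K}$ holds eventually. By Lemma \ref{lem.forget}, we have $\kappa_k\le\kappa$ for $k_0\le k\le K/2$, where $\kappa$ and $k_0$ are fixed and $K$ tends to infinity with $n$ or $j$.

Fix a large $k$ and a point $x_*\in Z_k(A_0)$ for the tilt $v$. For large $j$ it also lies in the window for the tilt $w_j$. Let a hat denote normalization at $(t_k,x_*)$, and fix $(m,x)$ with $m\le t_k$. The numbers $q^w_{m,t_k}W_k(x)$ are bounded uniformly in $w$. So Lemma \ref{lem.contract} gives $\eps_n\to0$ such that
\[ \sup_{n'\ge n}\big|\hat s^v_{n'}(m,x)-\hat s^v_n(m,x)\big|\le\eps_n,\qquad
\limsup_{j\to\infty}\big|\hat f_j(m,x)-\hat s^{w_j}_n(m,x)\big|\le\eps_n. \]
For fixed $n$, the probability $s^w_n(m,x)$ is continuous in $w$. Hence $\hat s^v_n$ and $\hat f_j$ converge to the same function on $\{m\le t_k\}$.

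At time $t_k$, the functions $\hat s^v_n$ converge in the norm $\|\cdot\|$. The limit is therefore harmonic before $t_k$. It satisfies $\kappa_k\le\kappa$, so it is positive on $Z_k(A_0)$ and, by \eqref{eq.lower}, on the earlier windows. Thus the limits for different $k$ agree up to positive factors and glue to a function $g_v$. This proves (i). The dependence of the exponential factor in \eqref{eq.tilt} on $(m,x)$ disappears as $w_j\to v$, which proves (ii).

Assume now that $g_v(0,0)>0$. Then \eqref{eq.lower} and \eqref{eq.poly} give
\[ f_j(0,0)\ge cf_j(t_k,x_*)\ge c\,a^Kn_j^{-p_0}/(2N), \]
and $a^K$ is at least a fixed negative power of $n_j$. Since $y_j-n_jw_j$ is bounded, Taylor's formula shows that the exponent in \eqref{eq.tilt}, for $(m,x)=(0,0)$, is at least $-Cn_j|v-w_j|^2-o(1)$. This proves (iii).

Finally, $g_v(t_k,\cdot)\le\kappa[g_v(t_k,\cdot)]W_k\le Ca^{-k}W_k$. By \eqref{eq.max} and the Cauchy-Schwarz inequality, the Doob transform gives probability at most $Ca^{-k}e^{-c_\eps t_k}$ to the event $\max_{j\le t_k}|X_j-jv|>\eps t_k$. The Borel-Cantelli lemma yields (iv).
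\end{proof}

\section{Traces and Martin boundaries}

\subsection{Faithful traces for convex cones}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\pi$ be a closed path that uses every step. Its existence implies that $0\in\inte(\conv S)$. Let $\beta$ be the concatenation of all prefixes of $\pi$, and let $\alpha$ be the concatenation of all its suffixes. Then $\beta$ is a path, $\bar\alpha=-\bar\beta$, and all suffixes of $\alpha$ have their sum in $-\cC$. Moreover $\bar\beta\in\inte\cC$. Indeed, a linear form that is nonnegative on $\cC$ and vanishes at $\bar\beta$ vanishes on all prefixes of $\pi$, and hence on $S$.

Fix $v\in\Delta^\circ$. We apply Theorem \ref{thm.ratio} with $\Omega=\inte\cC$ and $E_n=\cC\cap\bL_n$. The word $\alpha^k$ leads from $y+k\bar\beta$ to $y$ inside $y+\cC$. So every sequence in $\cC$ with limiting velocity $v$ is good.

Choose $(m,x)$ with $g_v(m,x)>0$, and let $(m',x')$ be any vertex. For large $k$ we have $x'+k\bar\beta\in x+\cC$ and $m'+k|\beta|\ge m$. It follows that
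\begin{equation}\label{eq.positive}
s^v_n(m',x')\ge\mu_v(\beta)^k\,s^v_n(m,x)\qquad\text{for large } n.
\end{equation}
Hence $g_v$ is positive at every vertex. Now
\[ \U_{n,y}[\gamma]=\mu_v(\gamma)\frac{q^v_{|\gamma|,n}(\bar\gamma,y)}{q^v_{0,n}(0,y)},\qquad
\bP_v(\gamma\mid\tau>n)=\mu_v(\gamma)\frac{s^v_n(|\gamma|,\bar\gamma)}{s^v_n(0,0)}. \]
By Theorem \ref{thm.ratio}, both expressions converge to $\nu_v[\gamma]=\mu_v(\gamma)g_v(|\gamma|,\bar\gamma)/g_v(0,0)$, and $\nu_v$ has velocity $v$. By Lemma \ref{lem.soft}, these measures are ergodic, distinct and continuous in $v$. They have full support.

Conversely, let $\nu$ be ergodic and central with $\nu[\pi]>0$. The formula $\nu'[\gamma]=\nu[\pi\gamma]$ defines a finite central measure, and $\nu'[\gamma]=\nu[\gamma\pi]\le\nu[\gamma]$. By extremality, $\nu[\gamma\pi]=\nu[\pi]\nu[\gamma]$. Thus, whatever the past, the next steps spell $\pi$ with probability $\nu[\pi]$. Almost surely, every step then has lower frequency at least $\nu[\pi]/|\pi|$. So all limit points of $X_n/n$ lie in a compact subset of $\Delta^\circ$ that depends only on a lower bound for $\nu[\pi]$. Lemma \ref{lem.soft} gives $\nu=\nu_v$ for some $v$, and the same compactness shows that $\nu_v\mapsto v$ is continuous.
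\end{proof}

Let $H(v)$ be the entropy of $\mu_v$. The function $H$ is continuous and strictly concave on $\conv S$. For fixed $v$, a word of length $n$ in $S_v$ with sum $y$ has $\mu_v$-probability $\exp(-nH(v)+O(|y-nv|))$.

\begin{corollary}\label{cor.free}
Under the assumptions of Theorem \ref{thmA}, the uniform measure on all paths of length $n$ converges to $\nu_{v_*}$, where $v_*$ maximizes $H$ on $\Delta$.
\end{corollary}

\begin{proof}
The maximizer is unique. It lies in $\Delta^\circ$, because $H$ increases with infinite slope when one moves from the boundary of $\conv S$ towards $0$. By Theorem \ref{thm.ratio}(iii), there are at least $e^{nH(v_*)-o(n)}$ paths of length $n$, while $\dim(n,y)\le e^{nH(y/n)}$. So the endpoint satisfies $y/n\to v_*$ in probability. Condition on it and apply Theorem \ref{thmA}.
\end{proof}

\subsection{All traces for polyhedral cones}

Let $\cC=\{x\ ;\ \ell_i(x)\ge0\text{ for } i\in I\}$ with finitely many linear forms $\ell_i$. Fix an accessible $v$ and write $F=S_v$. An \emph{$F$-path} is a path with steps in $F$. Split $I$ into
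\[ I_0=\{i\ ;\ \ell_i|_F=0\},\qquad I_1=\{i\notin I_0\ ;\ \ell_i(v)=0\},\qquad I_2=\{i\ ;\ \ell_i(v)>0\}. \]
Let $\beta$ be the concatenation of all prefixes of $\pi$, and let $\alpha$ be the concatenation of all suffixes of $\pi'$. Then $\beta$ is an $F$-path with $\ell_i(\bar\beta)>0$ for $i\notin I_0$. For $i\in I_1$, we have $\ell_i(\bar\alpha)<0$, and $\ell_i\le0$ on all suffixes of $\alpha$.

We first consider the walk with steps in $F$ only, and write $\bL_n$ for its cosets. After subtracting one fixed step from all steps, it fits the setting of Section \ref{sec.ratio} in the dimension of $F$. The domain $\Omega$ is the set of points in the affine hull of $F$ at which $\ell_i>0$ for all $i\notin I_0$. The words $\alpha^k$ show that every sequence in $\cC\cap\bL_n$ with limiting velocity $v$ is good. The words $\beta^k$ give \eqref{eq.positive}, so $g_v(0,0)>0$.

Since $F$ spans a face of $\conv S$, a path that ends at the same vertex as an $F$-path is itself an $F$-path. Theorem \ref{thm.ratio} therefore shows that $\nu_v$ exists and has velocity $v$, that $\bP_v(\tau>t)\ge ct^{-p}$, and that
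\begin{equation}\label{eq.face}
\U_{n,y}\to\nu_v\qquad\text{if } y/n\to v \text{ along endpoints of $F$-paths.}
\end{equation}
All of this is trivial if $F$ is a single step.

Now let $(n,y)$ run through an arbitrary sequence of vertices with $y/n\to v$, and suppose that $\U_{n,y}\to\nu$. We must show that $\nu=\nu_v$.

\begin{lemma}\label{lem.monotone}
For every path $\gamma$ and every $F$-path $\omega$, we have $\nu[\gamma\omega]\ge\mu_v(\omega)\nu[\gamma]$.
\end{lemma}

\begin{proof}
Some affine function vanishes on $F$ and is positive on $S\setminus F$. So the paths to $(n,y)$ have uniformly $o(n)$ steps outside $F$. We claim that
\begin{equation}\label{eq.entropy}
\dim(n,y)\ge e^{nH(v)-o(n)}.
\end{equation}
Take one path to $(n,y)$ and let $\eta$ be the word formed by its steps outside $F$. Let $\eps$ be small and $k=\lfloor\eps n\rfloor$. Consider the words $\beta^k\eta\,\zeta\,\alpha^k$ of length $n$ and sum $y$ in which $\zeta$ is a word in $F$. The length $l$ and the sum $z$ of $\zeta$ are prescribed, with $z\in\bL_l$ and $z/l=v+O(\eps)$. By \eqref{eq.llt} and \eqref{eq.max}, at least $e^{lH(z/l)-o(n)}$ such words $\zeta$ stay within $n^{2/3}$ of the straight line.

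For large $n$, each of them gives a path. A form $\ell_i$ with $i\in I_0$ takes the same values as on the original path. A form with $i\notin I_0$ is at least $c\eps n$ during $\eta$ and at both ends of $\zeta$, so it is positive during $\zeta$. During $\alpha^k$ it is at least $\ell_i(y)\ge0$ if $i\in I_1$, and at least $\ell_i(y)-C\eps n>0$ if $i\in I_2$. Letting $\eps\to0$ proves \eqref{eq.entropy}.

Deleting the steps outside $F$ from a path to $(n,y)$ is at most $e^{o(n)}$-to-one. It produces words of $\mu_v$-probability $e^{-nH(v)+o(n)}$, and it changes the number of occurrences of $\omega$ by $o(n)$. For independent steps, a fixed deviation of the frequency of $\omega$ from $\mu_v(\omega)$ is exponentially unlikely. By \eqref{eq.entropy}, the frequency of $\omega$ therefore tends to $\mu_v(\omega)$ in $\U_{n,y}$-probability.

Finally, if $\gamma\gamma'\omega\gamma''$ is a path, then so is $\gamma\omega\gamma'\gamma''$. Each path beginning with $\gamma\omega$ arises in this way from at most $n$ paths with a marked occurrence of $\omega$. Hence $\U_{n,y}[\gamma\omega]\ge\mu_v(\omega)\U_{n,y}[\gamma]-o(1)$.
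\end{proof}

\begin{lemma}\label{lem.shuffle}
The measure $\nu$ is carried by $F$-paths.
\end{lemma}

\begin{proof}
Let $\nu[\gamma]>0$, where $\gamma$ has $j$ steps outside $F$. We can shuffle $\gamma$ with an $F$-path $\omega$ of length $t$ in $\binom{t+|\gamma|}{|\gamma|}$ ways. By centrality, each shuffle has measure $\nu[\gamma\omega]$. The resulting word reveals the positions of $j$ letters of $\gamma$, so it arises at most $(t+|\gamma|)^{|\gamma|-j}$ times as $\omega$ and the positions vary. As $\nu$ has mass one, summing over the $F$-paths $\omega$ gives
\begin{equation}\label{eq.shuffle}
\sum_{|\omega|=t}\nu[\gamma\omega]\le C_\gamma t^{-j}.
\end{equation}
By Lemma \ref{lem.monotone}, the left side is at least $\nu[\gamma]\,\bP_v(\tau>t)\ge ct^{-p}$. Thus $j\le p$, and we may choose $\gamma$ with $j$ maximal.

For every $t$, we then have $\nu[\gamma]=\sum_\zeta\nu[\gamma\zeta]$, where $\zeta$ runs over the words of length $t$ in $F$ for which $\gamma\zeta$ is a path. Fix $k$ with $k\ell_i(\bar\beta)\ge\ell_i(\bar\gamma)$ for all $i\notin I_0$. Then each $\beta^k\zeta$ is an $F$-path, and
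\[ \nu[\gamma\beta^k\zeta]=\nu[\gamma\zeta\beta^k]\ge\mu_v(\beta)^k\,\nu[\gamma\zeta]. \]
So the left side of \eqref{eq.shuffle} does not tend to zero. This forces $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We show next that $\nu$ has velocity $v$. Let $t$ be large and $T=t^2$. Choose $z\in\bL_T$ at bounded distance from $(T-Mt)v+Mt\bar\beta/|\beta|$, where $M$ is a large constant. Then $z=Tv+O(t)$, and $z-\bar\omega\in\cC$ for every $F$-path $\omega$ of length $t$.

By Theorem \ref{thm.ratio}(iii), the point $(T-t,z-\bar\omega)$ is the endpoint of an $F$-path $\omega'$, and $q^v_{0,T}(0,z)\ge cT^{-p}$. Lemma \ref{lem.monotone} gives
\[ 1\ge\dim(T,z)\,\nu[\omega\omega']\ge\dim(T,z)\,\mu_v(\omega')\,\nu[\omega]=q^v_{0,T}(0,z)\frac{\nu[\omega]}{\mu_v(\omega)}. \]
Thus $\nu[\omega]\le Ct^{2p}\mu_v(\omega)$. By Lemma \ref{lem.shuffle}, \eqref{eq.max} and the Borel-Cantelli lemma, $\nu$-almost every path is an $F$-path with $X_n/n\to v$.

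Centrality gives $\nu[\gamma]=\int\U_{n,X_n}[\gamma]\,d\nu$ for $n\ge|\gamma|$. By \eqref{eq.face}, we conclude that $\nu=\nu_v$. Since $\nu$ was an arbitrary subsequential limit, $\U_{n,y}\to\nu_v$ whenever $y/n\to v$. The remaining claims follow from Lemma \ref{lem.soft} and the compactness of $\Delta$.
\end{proof}

\begin{example}\label{ex.list}
In the following cases every velocity is accessible.
\begin{itemize}
\item[(1)] Let $\cC=\{\ell\ge0\}$ be a half-space, rational or not, and let $S$ be arbitrary. If $\ell$ does not vanish on $S_v$, begin $\pi$ with many copies of a step with $\ell>0$. If moreover $\ell(v)=0$, end $\pi'$ with many copies of a step with $\ell<0$.
\item[(2)] Let $\cC$ be the quadrant and $S\subset\{-1,0,1\}^2$, with $0\in\inte(\conv S)$. Some step has positive coordinate sum, and such a step lies in $\cC$. Two copies of it and at most one other step lead into the interior. The same holds for $-S$, which settles the case $S_v=S$. If $S_v$ spans a proper face, then $v\ne0$, so $S_v$ contains a step $s\in\cC$. We begin $\pi$ with many copies of $s$. The set $-\cC+\R v$ is the plane or a half-plane, so $\pi'$ is found as in (1).
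\item[(3)] Let $S=\{e_1,\dots,e_d\}$ and $\cC=\{x_1\ge\dots\ge x_d\ge0\}$. If $v$ has $r$ nonzero coordinates, take $\pi=\pi'=e_1\cdots e_r$. This recovers Thoma's theorem for Young diagrams with at most $d$ rows.
\end{itemize}
\end{example}

\begin{remark}\label{rem.Motzkin}
For ballot paths, Theorem \ref{thmB} gives the interval $\Delta=[0,1]$, which is Wassermann's classification with $v=2\lambda-1$. It gives the same interval for Motzkin paths. The family listed for these in \cite{Wa20} is indexed by all probability vectors $(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_1\ge\lambda_2$, and it is too large. For instance, $\lambda_3=1$ gives the path that stays at level zero. This is not central, because an up-step and a down-step reach the same vertex as two level steps. The step laws $\mu_v$ are exactly the vectors in this family with $\lambda_1\lambda_2=\lambda_3^2$.
\end{remark}

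\begin{example}\label{ex.Jones}
Accessibility cannot be omitted. In the quadrant, let $S=\{(1,-1),(-1,1),(1,0)\}$. The coordinate sum never decreases. On the triangle $x_1+x_2\le k$, the adjacency matrix is block triangular, with diagonal blocks of norms $2\cos(\pi/(j+2))$ for $j\le k$. For $k\ge1$, it therefore has a positive right eigenvector $\phi$ with eigenvalue $\lambda=2\cos(\pi/(k+2))$.

Extend $\phi$ by zero. Then $\nu[\gamma]=\lambda^{-|\gamma|}\phi(\bar\gamma)/\phi(0)$ is a central measure whose paths end up on the line $x_1+x_2=k$. Passing to ergodic components, we find infinitely many ergodic central measures with velocity $0$. The numbers $\lambda^2$ form Jones' discrete series \cite{Jo83}.
\end{example}

\subsection{The Martin boundary of a killed walk}

\begin{proof}[Proof of Theorem \ref{thmC}]
Translate $E$ so that $x_0=0$. Since $n\Omega=\Omega$, the sets $E_n=E\cap\bL_n$ fit the setting of Section \ref{sec.ratio}.

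Suppose that the drift is nonzero, and let $u\in\overline\Omega\cap\mathbb S^{d-1}$. The set $\{\Lambda\le0\}$ is compact and convex, and $\Lambda$ takes negative values. At the point $\theta$ of this set that maximizes $\langle\cdot,u\rangle$, we have $\Lambda(\theta)=0$, and $v=\nabla\Lambda(\theta)$ is a positive multiple of $u$. If the drift is zero, we put $\theta=v=0$. In both cases Theorem \ref{thm.ratio} applies to $v$. By (E), every sequence in $E_n$ with limiting velocity $v$ is good.

We check that $g_v(0,0)>0$. Let $r=[\Z^d:\bL]$ be the period of the walk. Since $s^v_{n+r}(m+r,x)=s^v_n(m,x)$, part (i) shows that $g_v(m+r,x)=c\,g_v(m,x)$ for some $c>0$. Choose $(m,x)$ with $g_v(m,x)>0$. The killed walk can go from $0$ to $x$, necessarily in a number of steps congruent to $m$ modulo $r$. Hence $g_v(0,0)>0$.

For $x\in E_m$, the identity $\Lambda(\theta)=0$ gives
\[ G(x,y)=e^{\langle\theta,x-y\rangle}\sum_{n\ge m}q^v_{m,n}(x,y). \]
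Let $|y|\to\infty$, with $y/|y|\to u$ if the drift is nonzero. If $|y-nv|>\eps n$, then $|y-nv|\ge c_\eps(n+|y|)$. By \eqref{eq.max}, these terms contribute at most $Ce^{-c|y|}$ to the sum, for fixed $(m,x)$ and $\eps$.

On the other hand, the sum for $(m,x)=(0,0)$ is at least $e^{-o(|y|)}$. This follows from part (iii), with $n=|y|/|v|+O(1)$ if $v\ne0$ and with $n=|y|^2+O(1)$ if $v=0$. So only the terms with $|y/n-v|\le\eps$ matter. Part (ii) holds along every sequence and is therefore uniform on these terms as $|y|\to\infty$ and $\eps\to0$. We obtain
\[ \frac{G(x,y)}{G(0,y)}\longrightarrow k_u(x):=e^{\langle\theta,x\rangle}\frac{g_v(m,x)}{g_v(0,0)}. \]
The limit does not depend on $m$, because the left side does not. It is harmonic for the killed $\mu$-walk. By part (iv), its Doob transform has velocity $v$.

If the drift is nonzero, the functions $k_u$ are thus distinct. By compactness of the sphere, the Martin compactification is the compactification of $E$ by directions. If the drift is zero, there is only one limit.

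Finally, recall the Poisson-Martin representation \cite{Dy69}. For a positive harmonic function $h$, the $h$-process converges almost surely to a minimal point of the Martin boundary, and the law of this point represents $h/h(0)$. The $k_u$-process converges to the point $k_u$, so $k_u$ is minimal. When the drift is zero, the representation gives the uniqueness claimed in (b).
\end{proof}

\end{document}
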